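\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{fact}[thm]{Fact}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title{Generic Orbits and Borel Complete Sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gao, Jackson, Krohne and Seward proved that, for a continuous action of a
countable group on a compact Polish space, Borel complete sections cannot
recede from every point at a prescribed rate. We give a proof of a few lines
which takes place on a single orbit. Baire category is used only to choose
that orbit. The same argument identifies the Polish actions for which the
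theorem holds, and gives short proofs of their results on $\Z^d$.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the behavior of Borel complete sections along the
orbits of a countable group action. A \emph{complete section} is a set with a
point in each orbit. When all orbits are infinite, the marker lemma of Slaman
and Steel \cite{SS} provides Borel complete sections
$S_0\supseteq S_1\supseteq\cdots$ with no common point. Refinements of such
sequences underlie hyperfiniteness proofs such as that of \cite{GJ}. The sets
$S_n$ eventually leave each finite piece of an orbit, and Gao, Jackson, Krohne
and Seward discovered that on a compact space no rate can be prescribed for
this. Our purpose is to give a simpler proof of their theorem.

\begin{thm}[{\cite[Theorem 1.1]{GJKS}}]\label{main1}
Suppose a countably infinite group $\Gamma$ acts continuously on a nonempty
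compact Polish space $X$. For $n\in\N$ let $S_n\subseteq X$ be a Borel complete
section and let $A_n\subseteq\Gamma$ be finite. Assume that each finite subset
of $\Gamma$ lies in some $A_n$. Then some $x\in X$ satisfies
$A_n\cdot x\cap S_n\neq\varnothing$ for infinitely many $n$.
\end{thm}

That $\Gamma$ is infinite is implicit in \cite{GJKS}. For finite $\Gamma$ the
conclusion fails when $A_0=\Gamma$ and the other $A_n$ are empty, and it is
trivial when $A_n=\Gamma$ infinitely often.

There are two proofs in \cite{GJKS}, one by forcing and one by a recursive
play of the strong Choquet game. The simplest earlier arguments that we know
are those of Chandgotia and Unger and of Bernshteyn and Frisch. Chandgotia and
Unger \cite[Theorem 4.2]{CU} work in a minimal action. They show that complete
sections are nonmeager, and they move this nonmeagerness into an arbitrary open
set by a finite cover and the pigeonhole principle. They then use the fact that
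a Borel set which is nonmeager in every nonempty open set is comeager, and
finally intersect the resulting comeager sets. Bernshteyn and Frisch
\cite[Theorem 1.18]{BF} also use that complete sections are nonmeager, along
with a lemma that finitely many translates of a nonmeager Borel set have
comeager union. By constructing special subshifts they obtain a much stronger
theorem for the free part of $2^\Gamma$.

Our proof borrows two ideas from the topological proof in \cite{GJKS}: pass to
a minimal set, and discard an invariant meager set so that given Borel sets
become open. The difference is that we apply the second idea to the sets on
which the conclusion \emph{fails}, instead of to the $S_n$. After this any
remaining point works, and one finite cover shows it. There is no recursion.
No set has to be proved nonmeager or dense, and category is never localized to
an open set. Completeness of $S_n$ is used only to find one point on one orbit.
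The textbook facts we need are also used in \cite{CU,BF}, whose arguments are
already short; what we remove is the category computation between those facts
and the theorem.

The dynamical ingredient of the proof cannot be weakened, as the next result
shows. Its terms are defined in Section~\ref{sec:prelim}.

\begin{thm}\label{main2}
For a continuous action of a countably infinite group $\Gamma$ on a nonempty
Polish space $X$, the following are equivalent.
\begin{enumerate}
\item $X$ has a recurrent point.
\item The conclusion of Theorem~\ref{main1} holds for all sequences $(S_n)$
and $(A_n)$ as in that theorem.
\item Each Borel complete section meets some orbit recurrently.
\end{enumerate}
\end{thm}

In the compact case all three properties are known from \cite{GJKS}. The
equivalence shows in particular that Theorems 1.1 and 1.2 of that paper are two
forms of one statement.

The other results in the introduction of \cite{GJKS} concern the free part
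$F(2^{\Z^d})$ of the shift. In the last two sections we derive all of them from
the following variant of \cite[Theorem 1.4]{GJKS}, which we prove by the same
choice of an orbit.

\begin{thm}\label{main3}
Let $d\geq1$, and let $(B_i)_{i\in\N}$ be Borel sets covering $F(2^{\Z^d})$.
There are $x\in F(2^{\Z^d})$, $i\in\N$, an odd $m\geq 1$ and a subgroup $L$ of
$\Z^d$ such that $L\cdot x\subseteq B_i$, $m\Z^d\subseteq L$, and $L$ meets
every axis-parallel segment of $m$ points.
\end{thm}

\section{Preliminaries}\label{sec:prelim}

\subsection{Group actions and recurrence}
Throughout, $\Gamma$ is a countably infinite group acting by homeomorphisms,
and $[x]=\Gamma\cdot x$ is the orbit of $x$. A set $B$ meets $[x]$
\emph{recurrently} if $[x]\subseteq T\cdot B$ for some finite
$T\subseteq\Gamma$. As in \cite{GJKS}, a point $x$ is \emph{recurrent} if each
open set meeting $[x]$ does so recurrently. Such points are often called
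uniformly recurrent.

The shift on $2^\Gamma$ is given by $(g\cdot x)(h)=x(g^{-1}h)$. Its free part
$F(2^\Gamma)$ is the Polish space of points with trivial stabilizer.

\subsection{Minimality and Baire category}
The proof of Theorem~\ref{main1} uses two classical facts. The first goes back
to Birkhoff.

\begin{fact}\label{minimal}
If $X$ is nonempty and compact, there is a nonempty closed invariant
$Y\subseteq X$ such that every nonempty relatively open $U\subseteq Y$
satisfies $T\cdot U=Y$ for some finite $T\subseteq\Gamma$.
\end{fact}

\begin{proof}
By compactness and Zorn's lemma, take $Y$ minimal among nonempty closed
invariant sets. The closed invariant set $Y\setminus\Gamma\cdot U$ must then be
empty, and we pass to a finite subcover.
\end{proof}

\begin{fact}[{\cite[8.4 and 11.5]{Kechris}}]\label{baire}
A nonempty Polish space is not meager in itself, and each of its Borel subsets
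differs from an open set by a meager set.
\end{fact}

\section{Generic Orbits}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{main1}]
Take $Y$ as in Fact~\ref{minimal}; the words open and meager refer to $Y$. We
need a point of $Y$ lying in none of the Borel sets
\[
C_N=\{y\in Y : A_n\cdot y\cap S_n=\varnothing\text{ for all }n\geq N\}.
\]
Choose open sets $U_N$ with $C_N\sd U_N$ meager, and choose $x\in Y$ outside
the meager set $\Gamma\cdot\bigcup_N(C_N\sd U_N)$. Thus $C_N$ and $U_N$ agree
on $[x]$.

Suppose $x\in C_N$. Then $U_N\neq\varnothing$, so $T\cdot U_N=Y$ for some
finite $T$. We have $T\subseteq A_n$ for some $n\geq N$, by the hypothesis
applied to $T$ with an element outside $\bigcup_{j<N}A_j$ added. Hence
$[x]\subseteq A_n\cdot C_N$. But $S_n$ meets $[x]$, and it is disjoint from
$A_n\cdot C_N$ by the definition of $C_N$. This is a contradiction.
\end{proof}

\begin{rem}\label{rem:main}
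(1) The proof applies to comeager many $x\in Y$, so it also gives the
genericity obtained in \cite{CU}. It needs only that each $S_n\cap Y$ has the
Baire property in $Y$.

(2) The space $X$ need not be compact, provided it contains a nonempty compact
invariant set. By \cite{GJS1,GJS2}, $F(2^\Gamma)$ contains such a set, so
Theorem~\ref{main1} holds for $X=F(2^\Gamma)$.
\end{rem}

We record the choice of $x$ for later use.

\begin{lemma}\label{orbit}
If $\Gamma$ acts continuously on a nonempty Polish space $Y$ and
$(B_i)_{i\in\N}$ are Borel subsets of $Y$, then there is an orbit on which each
$B_i$ agrees with an open set.
\end{lemma}

\begin{proof}
Take open $U_i$ with $B_i\sd U_i$ meager, and take the orbit of any point
outside $\Gamma\cdot\bigcup_i(B_i\sd U_i)$.
\end{proof}

\section{Necessity of Recurrence}

\begin{proof}[Proof of Theorem~\ref{main2}]
$(1)\Rightarrow(2)$. Let $z$ be recurrent and let $Y=\overline{[z]}$. Given a
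nonempty relatively open $U\subseteq Y$, choose a nonempty relatively open $V$
with $\overline V\subseteq U$. Then $V$ meets $[z]$, so
$[z]\subseteq T\cdot V$ for some finite $T$. Taking closures gives
$Y=T\cdot\overline V=T\cdot U$. Thus $Y$ has the property in
Fact~\ref{minimal}, and the proof of Theorem~\ref{main1} applies unchanged.

$(2)\Rightarrow(3)$. Suppose the Borel complete section $B$ meets no orbit
recurrently. Let $A_n$ be finite sets increasing to $\Gamma$, and put
$S_n=X\setminus(A_nA_n)\cdot B$. By our assumption on $B$, each $S_n$ is a
Borel complete section. Every $x$ lies in $A_n\cdot B$ for all large $n$, and
for those $n$ we have $A_n\cdot x\cap S_n=\varnothing$. So (2) fails.

$(3)\Rightarrow(1)$. Let $(V_k)_{k\in\N}$ be a base for $X$. The set of $x$
such that $V_k$ meets $[x]$, but not recurrently, is the invariant Borel set
\[
D_k=\Gamma\cdot V_k\ \cap\bigcap_{T\subseteq\Gamma\text{ finite}}
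\Gamma\cdot(X\setminus T\cdot V_k).
\]
If no point is recurrent, the $D_k$ cover $X$. On any orbit, the Borel set
\[
B=\bigcup_k\Bigl((V_k\cap D_k)\setminus\bigcup_{j<k}D_j\Bigr)
\]
agrees with $V_k$, where $k$ is least such that $D_k$ contains the orbit. Hence
$B$ is a complete section which meets no orbit recurrently.
\end{proof}

Together with Remark~\ref{rem:main}(2), this gives the following.

\begin{cor}[{\cite[Theorem 1.2]{GJKS}}]
Each Borel complete section of $F(2^\Gamma)$ meets some orbit recurrently.
\end{cor}

\begin{rem}
By $(2)\Rightarrow(1)$, Theorem~\ref{main1} implies Birkhoff's theorem that
actions on compact Polish spaces have recurrent points. Some regularity of the
$S_n$ is also needed. In a free action, a set $B$ with exactly one point in
each orbit meets no orbit recurrently. The construction in $(2)\Rightarrow(3)$
turns it into a counterexample to Theorem~\ref{main1} for arbitrary complete
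sections.
\end{rem}

\section{Grid Periodicity}

We now apply Lemma~\ref{orbit} to translations of the $3$-adic integers $\Z_3$,
coded by Toeplitz configurations. This is a $3$-adic version of the coded
irrational rotation used in \cite[\S4]{CU}. The role of profinite actions in
the results of \cite{GJKS} is pointed out in \cite[\S2.3]{BBLW}.

\begin{proof}[Proof of Theorem~\ref{main3}]
Since $\Z_3$ has uncountably many units, we can choose units
$\alpha_1,\dots,\alpha_d$ which are linearly independent over $\Z$. Let
$\theta(g)=\sum_j g_j\alpha_j$, and let $\Z^d$ act on $\Z_3$ by
$g\cdot z=z+\theta(g)$. As each $\alpha_j$ is a unit, $\theta$ takes every
value modulo $3^k$ on any axis-parallel segment of $3^k$ points. In particular
$\theta$ has dense range.

Let $v$ be the $3$-adic valuation. Define a Borel equivariant map
$\varphi\colon\Z_3\to2^{\Z^d}$ by
\[
\varphi(z)(h)=1\iff v(z-\theta(h))\text{ is finite and odd}.
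\]
Its range lies in $F(2^{\Z^d})$. Indeed, if $s\neq0$ then $r=v(\theta(s))$ is
finite, and by density some $h$ has $v(z-\theta(h))=r+1$. Then
$v(z-\theta(h+s))=r$, so $\varphi(z)(h)\neq\varphi(z)(h+s)$.

By Lemma~\ref{orbit}, there is $z$ such that each $\varphi^{-1}(B_i)$ agrees on
$[z]$ with an open set $U_i$. Let $x=\varphi(z)$ and pick $i$ with $x\in B_i$.
Then $z\in U_i$, so $z+3^k\Z_3\subseteq U_i$ for some $k$. Now $m=3^k$ and
$L=\theta^{-1}(3^k\Z_3)$ are as required.
\end{proof}

Covering by a Borel set and its complement gives \cite[Corollary 1.5]{GJKS}.
For the next results, let $e_1,\dots,e_d$ be the standard generators of $\Z^d$,
and let $\|\cdot\|$ be the $\ell_1$ norm. The \emph{neighbors} of $y$ are the
points $(\pm e_j)\cdot y$, and a coloring is \emph{chromatic} if neighbors
receive different colors.

\begin{cor}[{\cite[Theorems 1.3 and 1.4]{GJKS}}]
Let $B\subseteq F(2^{\Z^d})$ be a Borel complete section. There are $x$ and an
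odd $m$ with $m\Z^d\cdot x\subseteq B$. Moreover, there is a finite set $T$ of
vectors of odd norm such that $T\cdot y$ meets $B$ for every $y\in[x]$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{main3} to the cover by translates of $B$, and translate the
resulting point. Let $T$ consist of the vectors of odd norm in $[0,2m)^d$.
Given $y=h\cdot x$, choose $t\in[0,m)^d$ with $t+h\in m\Z^d$. Both $t$ and
$t+me_1$ carry $y$ into $B$, and one of them is in $T$.
\end{proof}

Bernshteyn and Frisch \cite[Theorem 1.20]{BF} prove much more than the second
assertion, by deeper methods.

\begin{cor}[{cf.\ \cite[Theorem 1.7]{GJKS}}]
For any Borel chromatic coloring $f\colon F(2^{\Z^d})\to\N$, there are $x$ and
$m$ such that $f$ takes at least three values on every axis-parallel segment of
$2m$ points in $[x]$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{main3} to the color classes. Each such segment contains two
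points of $L\cdot x$ at the odd distance $m$. They have the same color, which
is impossible if two colors alternate along the segment.
\end{proof}

\section{Layered Toast and Rectangular Marker Regions}

For $C\subseteq F(2^{\Z^d})$, let $\partial C$ be the set of points of $C$ with
a neighbor outside $C$. A \emph{finite subequivalence relation} $\sR$ is an
equivalence relation whose classes are finite subsets of orbits. We write
$\partial\sR$ for the union of the boundaries of its classes. Our first
corollary rules out Borel layered toast.

\begin{cor}[{cf.\ \cite[Corollary 1.8]{GJKS}}]
Let $T_n$, $n\in\N$, be Borel finite subequivalence relations on subsets of
$F(2^{\Z^d})$. Suppose each $T_n$-class is contained in
$C\setminus\partial C$ for some $T_{n+1}$-class $C$. Then the sets $\dom(T_n)$
do not cover $F(2^{\Z^d})$.
\end{cor}

\begin{proof}
Otherwise Theorem~\ref{main3} gives $m\Z^d\cdot x\subseteq\dom(T_n)$ for some
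$x$, $m$ and $n$. By induction on $r$, the $T_{n+r}$-class of any
$y\in\dom(T_n)$ contains the ball of radius $r$ about $y$. Any two neighbors in
$[x]$ lie in a ball of radius $r=dm+1$ about a point of $m\Z^d\cdot x$, so they
are $T_{n+r}$-equivalent. Hence the infinite set $[x]$ is a single
$T_{n+r}$-class, a contradiction.
\end{proof}

The last corollary implies \cite[Theorem 1.6]{GJKS}. That no upper bound on the
sizes of the rectangles is needed was already shown in
\cite[Corollary 4.3]{CU}.

\begin{cor}
Let $\sR_n$ be Borel finite subequivalence relations on $F(2^{\Z^2})$ whose
classes are rectangles. If the least side length of an $\sR_n$-class tends to
infinity with $n$, then some point lies in $\partial\sR_n$ for infinitely many
$n$.
\end{cor}

\begin{proof}
Otherwise the Borel sets
$B_N=F(2^{\Z^2})\setminus\bigcup_{n\geq N}\partial\sR_n$ form a cover, and
Theorem~\ref{main3} gives $x$, $N$, $m$ and $L$ with $L\cdot x\subseteq B_N$.
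Choose $n\geq N$ so that all sides of $\sR_n$-classes have at least $m$ points.
The bottom row of the $\sR_n$-class of $x$ lies in $\partial\sR_n$ and meets
$L\cdot x$, a contradiction.
\end{proof}

\end{document}
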